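# Multi-agent justification logic is hyper-Ackermannian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Achilleos gave a four-agent justification logic with NEXP-hard satisfiability and concluded that NEXP is the exact bound for his family of logics with Conversion and Verification. We show that the exact bound is far higher. One fixed logic of the family is Ackermann-hard, and for every $k$ some fixed logic is $\mathbf F_{\omega^k}$-hard. The published general NEXP upper bound is therefore false. We prove a correct bound: every logic of the family is decidable in multiply recursive time, and satisfiability is $\mathbf F_{\omega^\omega}$-complete when the logic is part of the input. We also obtain NEXP-completeness with three agents and EXPSPACE-completeness with four.

## 1. Previous and new results

Under the usual assumptions on the constant specification, satisfiability in the standard single-agent justification logics is $\Sigma_2^p$-complete. This goes back to Kuznets [12], Milnikel [13], and Buss and Kuznets [4]; see also [1].

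Achilleos [2] introduced a family of multi-agent logics whose agents interact through Conversion and Verification axioms. He found PSPACE-hard members with two agents and EXP-hard members with three. The strongest lower bound I know of is the main theorem of [1]: **one four-agent member is NEXP-hard.** Both papers state that every member is in NEXP under standard assumptions, which would make that theorem optimal.

We use the fast-growing function classes $\mathscr F_\alpha$ and complexity classes $\mathbf F_\alpha$ of [15]. The classes $\mathbf F_\alpha$ are closed under complement. An $\mathbf F_\omega$-hard (*Ackermann-hard*) problem is not primitive recursive, and an $\mathbf F_{\omega^\omega}$-hard problem is not multiply recursive.

**Theorem A.** The following hold for every constant specification.

1. One fixed 15-agent logic of the family has Ackermann-hard satisfiability.
2. For every $k\ge1$, one fixed logic with $O(k)$ agents has $\mathbf F_{\omega^k}$-hard satisfiability.

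**Theorem B.**

1. For every $n$-agent logic of the family with a schematic constant specification in P, satisfiability is decidable in time bounded by a function in $\mathscr F_{\omega^{2^n+1}}$.
2. If the logic is part of the input, with the total constant specification, satisfiability is $\mathbf F_{\omega^\omega}$-complete.

**Theorem C.** The family contains a three-agent logic with NEXP-complete satisfiability and a four-agent logic with EXPSPACE-complete satisfiability. This holds for every schematic, axiomatically appropriate constant specification in P.

**A correction to the literature.** Theorem A contradicts the general NEXP bound of [2], quoted as [1, Corollary 1(2)]. That bound rests on the assertion that every satisfiable $\varphi$ has a model with at most $2^{|\varphi|}$ worlds [1, Proposition 1]. The arXiv version of [2] supports this assertion by saying that the two-agent proofs can be adjusted. Corollary 4 below shows that no primitive recursive bound on model size holds. Theorem B restores decidability by a different argument. The lower bounds of [1, 2] are not affected.

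## 2. The logics and their path languages

### Definitions

We use the family of [1, 2] without change. A logic has a set $N$ of $n$ agents, disjoint subsets $D,T\subseteq N$, and arbitrary relations $C,V\subseteq N^2$. In the notation of [1], $D$ and $T$ are the JD- and JT-agents, $C$ is $\supset$, and $V$ is $\hookleftarrow$.

Terms are built from variables and constants by $\cdot$, $+$ and $!$. Formulas are built from atoms by Boolean connectives and $t{:}_i\varphi$. The only rule is modus ponens. The axioms are finitely many schemes for classical logic, together with:

- Application: $s{:}_i(\varphi\to\psi)\to(t{:}_i\varphi\to(s\cdot t){:}_i\psi)$.
- Concatenation: $s{:}_i\varphi\to(s+t){:}_i\varphi$ and $t{:}_i\varphi\to(s+t){:}_i\varphi$.
- Consistency: $t{:}_i\bot\to\bot$, for $i\in D$.
- Factivity: $t{:}_i\varphi\to\varphi$, for $i\in T$.
- Conversion: $t{:}_i\varphi\to t{:}_j\varphi$, for $(i,j)\in C$.
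- Verification: $t{:}_i\varphi\to{!t}{:}_j\,t{:}_i\varphi$, for $(i,j)\in V$.

A *constant specification* CS is a set of formulas $c{:}_iA$, with $c$ a constant and $A$ one of these axioms. It is:

- *schematic* if each constant justifies, for each agent, exactly the instances of some set of schemes;
- *axiomatically appropriate* if each axiom has a constant for each agent;
- *total* if it contains all formulas $c{:}_iA$.

The logic also contains AN, the least superset of CS that contains ${!t}{:}_j\,t{:}_i\varphi$ for all $j$ whenever it contains $t{:}_i\varphi$.

A *frame* $(W,(R_i)_{i\in N})$ satisfies:

- $R_i$ is serial for $i\in D$ and reflexive for $i\in T$;
- $R_j\subseteq R_i$ for $(i,j)\in C$;
- $wR_jw'R_iw''$ implies $wR_iw''$ for $(i,j)\in V$.

For sets of formulas $X,Y$, put
$$X\cdot Y=\{\chi:\ (\psi\to\chi)\in X\text{ for some }\psi\in Y\},\qquad t{:}_iX=\{t{:}_i\psi:\psi\in X\}.$$
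A *model* adds to a frame a valuation and sets of formulas $E_i(w,t)$, called *evidence*, such that:

- **(E1)** $\psi\in E_i(w,t)$ if $t{:}_i\psi\in\mathrm{AN}$.
- **(E2)** $E_i(w,s)\cdot E_i(w,t)\subseteq E_i(w,s\cdot t)$ and $E_i(w,s)\cup E_i(w,t)\subseteq E_i(w,s+t)$.
- **(E3)** $E_i(w,t)\subseteq E_j(w,t)$ if $(i,j)\in C$.
- **(E4)** $t{:}_iE_i(w,t)\subseteq E_j(w,!t)$ if $(i,j)\in V$.
- **(E5)** $E_i(w,t)\subseteq E_i(w',t)$ if $(i,j)\in V$ and $wR_jw'$.

We have $w\models t{:}_i\psi$ iff $\psi\in E_i(w,t)$ and $\psi$ holds at every $R_i$-successor of $w$. A formula is *satisfiable* if it holds at some world of some model.

The logic is sound for these models, and complete if CS is axiomatically appropriate [1, 2]. In that case our results give the complementary results for derivability. Our proofs use only soundness.

*Total evidence*, where every $E_i(w,t)$ contains all formulas, satisfies (E1)–(E5). More generally, suppose evidence satisfying (E1)–(E5) is given on a set of terms closed under subterms. It extends to all terms by making it total on the remaining ones.

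### Path languages

As is usual for grammar logics [3, 7], we describe the frame conditions by languages. Regard $D$ as an alphabet. Let $(L_i)_{i\in N}$ be the least family of subsets of $D^*$ such that
$$i\in L_i\ \ (i\in D),\qquad \varepsilon\in L_i\ \ (i\in T),$$
$$L_j\subseteq L_i\ \ ((i,j)\in C),\qquad L_jL_i\subseteq L_i\ \ ((i,j)\in V).$$

**Lemma 1.**

(a) The set $D^*$, with $uR_iu'$ iff $u'\in uL_i$, is a frame. We call it the *tree frame*.

(b) For each world $w$ of any frame there is a map $f:D^*\to W$ with $f(\varepsilon)=w$ and $f(u)R_if(uv)$ for all $i$, $u$ and $v\in L_i$. We call it an *unravelling* from $w$.

*Proof.* (a) The four closure conditions give the four frame conditions.

(b) By seriality, choose $f(ua)$ to be an $R_a$-successor of $f(u)$ for each $a\in D$. The claim follows by induction on the derivation of $v\in L_i$, using the corresponding frame condition at each step. ∎

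We write $x\preceq y$ if $x$ is obtained from $y$ by deleting letters, and $x^R$ for the reversal of $x$.

## 3. The lower bound

### Lossy channel systems

A *lossy channel system* over an alphabet $M$ has finitely many states and transitions $\delta_1,\delta_2,\dots$. A configuration is a state together with a word in $M^*$. Each transition leads from one state to another, possibly the same. It either *writes* a specified letter at the right end of the word or *reads* (removes) a specified letter from the left end. Letters may be lost at any time.

The *reachability problem* asks whether a state $q_{\rm fin}\neq q_{\rm in}$ can be reached from $(q_{\rm in},\varepsilon)$. We use three known facts.

- **(L1)** With $M$ part of the input, reachability is $\mathbf F_{\omega^\omega}$-hard (Chambart and Schnoebelen [5]; see also [15]).
- **(L2)** For each $k\ge1$, it is $\mathbf F_{\omega^k}$-hard over a fixed alphabet of size $O(k)$ (Karandikar and Schmitz [10]).
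- **(L3)** It is Ackermann-hard over a two-letter alphabet.

Fact (L3) follows from the Ackermann-hardness of control-state reachability for lossy counter machines [17]. Store $d$ counters as $1^{n_1}0\cdots1^{n_d}0$. Simulate an instruction by reading and rewriting the $d$ blocks, testing or changing one of them. Rotations cannot increase the number of zeros. Reading $d$ zeros at the end, without writing, therefore certifies that only ones were lost.

### The logic $J_M$

Let $K=M\cup\{\diamond\}$, with $\diamond$ new. For $e\in\{0,1\}$ take a copy $K_e=\{m_e:m\in K\}$. The agents of $J_M$ are:

- the members of $D=K_0\cup K_1\cup\{\#_0,\#_1\}$;
- an agent $A_{e,m}$ for each $e\in\{0,1\}$ and $m\in K$;
- an agent $U$.

There are $4|M|+7$ agents. Put $T=\emptyset$. With $a$ ranging over $D$, $e$ over $\{0,1\}$, and $m,m'$ over $K$, put
$$C=\{(U,a),\ (A_{e,m},m_{1-e})\},$$
$$V=\{(U,a),\ (A_{e,m},m_e),\ (A_{e,m},\#_{1-e}),\ (A_{e,m},A_{e,m'})\}.$$

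Then $L_a=\{a\}$ for $a\in D$, and $L_U=D^+$. Writing $H_e=\bigcup_mL_{A_{e,m}}$, we have
$$L_{A_{e,m}}=\bigl(\{m_e,\#_{1-e}\}\cup H_e\bigr)^*\,m_{1-e}.\tag{1}$$
Every word of $H_e$ ends with a letter of $K_{1-e}$. By minimality, no word of $H_e$ contains $\#_e$.

For $u\in K^*$, let $\langle u\rangle_e$ be its copy over $K_e$. For $x=x_1\cdots x_r\in M^*$, put
$$[x]_e=\langle\diamond\, x_1\diamond x_2\cdots\diamond x_r\,\diamond\rangle_e.$$
The next lemma shows that the frame conditions can compare words of unbounded length.

**Lemma 2.** For $x,y\in M^*$ and $d\ge0$,
$$[x]_e\,\#_{1-e}^d\,[y^R]_{1-e}\in H_e\iff x\preceq y.$$

*Proof.* We first show, by induction on $r\geq 1$, that for all $u\in K^*$, $d\ge0$ and letters $v_1,\dots,v_r\in K$,
$$\langle u\rangle_e\,\#_{1-e}^d\,\langle v_r\cdots v_1\rangle_{1-e}\in H_e\iff u\in v_1^*\cdots v_r^*.\tag{2}$$

Suppose the right side holds. For $r=1$, apply (1). For $r>1$, write $u=v_1^ku'$ with $u'\in v_2^*\cdots v_r^*$. By induction, $\langle u'\rangle_e\#_{1-e}^d\langle v_r\cdots v_2\rangle_{1-e}\in H_e$. Now apply (1) with $m=v_1$.

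Suppose the left side holds. The last letter forces $m=v_1$ in (1). Factor the rest of the word as in (1). If no factor comes from $H_e$, then $u\in v_1^*$.

Otherwise consider the first factor from $H_e$. It is preceded only by letters $\langle v_1\rangle_e$ and $\#_{1-e}$, and it ends in $K_{1-e}$. So it has the form
$$\langle u'\rangle_e\,\#_{1-e}^{d'}\,\langle v_r\cdots v_s\rangle_{1-e},\qquad u\in v_1^*u',\quad 2\le s\le r.$$
By induction $u'\in v_s^*\cdots v_r^*$. This proves (2).

If no two adjacent letters of $u$ are equal, the right side of (2) is equivalent to $u\preceq v_1\cdots v_r$. Words padded with $\diamond$ have this property. Padding commutes with reversal, and it preserves and reflects $\preceq$. ∎

### Expressing intersection

A nondeterministic finite automaton over the alphabet $N$ *describes* the subset of $D^*$ obtained from its language by substituting $L_i$ for each letter $i$.

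**Lemma 3.** Given automata describing $P_0,P_1,P_2$, one can construct in polynomial time a formula that is $J_M$-satisfiable iff $P_0\cap P_1\cap P_2=\emptyset$. This holds for every CS.

*Proof.* Assume the automata have disjoint state sets and no $\varepsilon$-moves. Use their states as atoms, and fix a justification variable $z$. Put
$$\theta=\bigwedge_{\text{transitions }(q,i,q')}(q\to z{:}_iq')\ \wedge\ \neg\bigwedge_{s=0}^2\ \bigvee_{q\text{ final in automaton }s}q,$$
$$\varphi=\bigwedge_{q\text{ initial}}q\ \wedge\ \theta\ \wedge\ z{:}_U\theta.$$

Suppose $w\models\varphi$, and let $f$ be an unravelling from $w$. Since $L_U=D^+$, the formula $\theta$ holds at every $f(u)$. Suppose an automaton reaches $q$ on $i_1\cdots i_r$, and $u\in L_{i_1}\cdots L_{i_r}$. Induction on $r$ gives $f(u)\models q$. A word $u\in P_0\cap P_1\cap P_2$ would therefore falsify $\theta$ at $f(u)$.

Conversely, suppose the intersection is empty. Take the tree frame with total evidence. Make $q$ true at $u$ iff $u\in L_{i_1}\cdots L_{i_r}$ for some word $i_1\cdots i_r$ on which its automaton reaches $q$. Then $\theta$ holds everywhere and $\varphi$ holds at $\varepsilon$. ∎

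### Proof of Theorem A

We encode runs backwards and reverse every second block, in the manner of Hartmanis's encoding of computations by two context-free languages [9].

Given a lossy channel system over $M$, let $P_2$ consist of the words
$$\#_0^{d_1}[x_1]_0\,\#_1^{d_1}[y_1^R]_1\ \cdots\ \#_0^{d_r}[x_r]_0\,\#_1^{d_r}[y_r^R]_1\ \#_0[x_{r+1}]_0\tag{3}$$
that satisfy the following conditions:

- $r\ge1$, all $x_l,y_l$ are words in $M^*$, and $x_{r+1}=\varepsilon$.
- There are states $q_1=q_{\rm fin},q_2,\dots,q_{r+1}=q_{\rm in}$ such that $\delta_{d_l}$ leads from $q_{l+1}$ to $q_l$.

The exponents $d_l$ are bounded by the number of transitions. Hence $P_2$ has an automaton of polynomial size.

If $\delta_d$ reads $m$, put $\alpha_d=\varepsilon$ and $\beta_d=m_1\diamond_1$. If $\delta_d$ writes $m$, put $\alpha_d=\diamond_1m_1$ and $\beta_d=\varepsilon$. Define
$$P_0=\Bigl(\bigcup_d\#_0^d\,H_0\,\beta_d\Bigr)^*\#_0\diamond_0,\qquad
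P_1=\#_0^+K_0^+\Bigl(\bigcup_d\#_1^d\,\alpha_d\,H_1\Bigr)^*.$$
Since $H_e$ is a union of languages $L_i$, both are described by automata of polynomial size.

Consider a word (3). Words in $H_0\beta_d$ are nonempty and contain no $\#_0$. In any factorization witnessing membership in $P_0$, the factors must therefore begin exactly at the maximal runs of $\#_0$, and the $l$-th factor must use $d=d_l$. The same holds for $P_1$ and the runs of $\#_1$. Moreover,
$$[(my)^R]_1=[y^R]_1\,m_1\diamond_1,\qquad [(ym)^R]_1=\diamond_1m_1\,[y^R]_1.$$
By Lemma 2, the word (3) lies in $P_0\cap P_1$ iff the following holds for every $l\le r$:

- If $\delta_{d_l}$ reads $m$, then $y_l=my$ for some $y$ with $x_l\preceq y$ and $my\preceq x_{l+1}$.
- If $\delta_{d_l}$ writes $m$, then $y_l=ym$ for some $y$ with $x_l\preceq ym$ and $y\preceq x_{l+1}$.

In both cases, a suitable $y_l$ exists iff $(q_{l+1},x_{l+1})$ leads to $(q_l,x_l)$ by losses, then $\delta_{d_l}$, then losses. Thus $P_0\cap P_1\cap P_2\ne\emptyset$ iff $q_{\rm fin}$ is reachable.

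By Lemma 3, non-reachability reduces in polynomial time to $J_M$-satisfiability. Facts (L3) and (L2) give the two parts of Theorem A. ∎

The logic $J_M$ is computable from $M$ in polynomial time. So (L1) also gives the hardness half of Theorem B(2).

**Corollary 4.** For $|M|=2$, no primitive recursive function of $|\varphi|$ bounds the size of a smallest model of a $J_M$-satisfiable formula $\varphi$.

*Proof.* In the formulas of Lemma 3, all subformulas $z{:}_i\psi$ occur positively. A model therefore remains a model when its evidence is made total. Given a primitive recursive bound, searching through finite frames and valuations would decide reachability in primitive recursive time. This contradicts (L3). ∎

## 4. The upper bound

Fix any logic of the family. Its languages $L_i$ are context-free, and context-free grammar logics are undecidable in general [3]. Decidability here comes from a special property of these languages.

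### A subword order on histories

For $u\in D^*$, define a word $\widehat u$ of the same length over the alphabet $2^N$. Its letter at position $p$ is
$$\widehat u[p]=\{j:\text{ some nonempty factor of }u\text{ starting at position }p\text{ belongs to }L_j\}.$$

**Lemma 5.**

(a) Every nonempty suffix of a word in $L_i$ belongs to $L_i$.

(b) If $uv\in L_i$ and $v\neq\varepsilon$, there is a product $Z=L_{j_1}^*\cdots L_{j_r}^*$, with $r\ge0$, such that $u\in Z$ and $Zv\subseteq L_i$.

(c) If $\widehat u\preceq\widehat{u'}$, $v\ne\varepsilon$ and $u'v\in L_i$, then $uv\in L_i$.

*Proof.* We prove (a) and (b) by induction on the derivation of membership in $L_i$. The base cases and the Conversion case are immediate. In the remaining case the word is $xy$, with $x\in L_j$, $y\in L_i$ and $(i,j)\in V$.

(a) A nonempty suffix of $xy$ is either a nonempty suffix of $y$, or $x'y$ with $x'$ a nonempty suffix of $x$. By induction it lies in $L_i$ or in $L_jL_i\subseteq L_i$.

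(b) Let $uv=xy$. If $|x|\le|u|$, write $u=xu_1$ and $y=u_1v$. Induction gives a product $Z_1$ for $u_1v\in L_i$. Take $Z=L_j^*Z_1$.

Otherwise $x=uv_1$ and $v=v_1y$ with $v_1\ne\varepsilon$. Induction gives $Z$ with $u\in Z$ and $Zv_1\subseteq L_j$. Then $Zv\subseteq L_jL_i\subseteq L_i$.

(c) For $Z=L_{j_1}^*\cdots L_{j_r}^*$ and any word $x$, we claim that $x\in Z$ iff

> $(*)$ there is a nondecreasing map $\nu$ from the positions of $x$ to $\{1,\dots,r\}$ with $j_{\nu(p)}\in\widehat x[p]$ for all $p$.

If $x\in Z$, factor it accordingly into nonempty words. Put $\nu(p)=l$ when $p$ lies in a factor supplied by the $l$-th starred language. By (a), the suffix of that factor starting at $p$ belongs to $L_{j_l}$. This gives $(*)$.

Conversely, assume $(*)$. At the first position $p$, cut off a nonempty factor belonging to $L_{j_{\nu(p)}}$. Repeat at the first remaining position until $x$ is exhausted. The indices $\nu(p)$ used are nondecreasing, so $x\in Z$.

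Now choose $Z$ for $u'v$ by (b). Condition $(*)$ passes from $\widehat{u'}$ to its subword $\widehat u$. Hence $u\in Z$, and $uv\in L_i$. ∎

### Eliminating evidence

A *constraint system* consists of a finite set of Boolean variables, a set of clauses, a root variable, and a set of *rules* $(p,i,q)$. Here $p,q$ are variables and $i\in N$.

A *solution* assigns to each $u\in D^*$ a set $\lambda(u)$ of true variables so that:

- each $\lambda(u)$ satisfies the clauses;
- $\lambda(\varepsilon)$ contains the root variable;
- for each rule $(p,i,q)$, if $p\in\lambda(u)$ and $v\in L_i$, then $q\in\lambda(uv)$.

**Lemma 6.** Let CS be schematic and in P. From $\varphi$ one can compute, in time $2^{\mathrm{poly}(|\varphi|+n)}$, a constraint system that has a solution iff $\varphi$ is satisfiable.

*Proof.* Throughout the construction, terms range over the subterms of terms in $\varphi$. For each $t$, define a finite set $\mathcal X(t)$ of expressions, each denoting a set of formulas. It contains:

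- $\{\psi\}$ for each subformula $\psi$ of $\varphi$;
- $\mathrm{AN}_i(t)=\{\psi:t{:}_i\psi\in\mathrm{AN}\}$ for each $i$;
- if $t=r\cdot s$, all $X\cdot Y$ with $X\in\mathcal X(r)$ and $Y\in\mathcal X(s)$;
- if $t=r+s$, all members of $\mathcal X(r)\cup\mathcal X(s)$;
- if $t={!s}$, all $s{:}_iX$ with $i\in N$ and $X\in\mathcal X(s)$.

By induction, $|\mathcal X(t)|\le(2n+2|\varphi|)^{|t|}$, and each expression has polynomial size.

Membership $\psi\in X$ is decidable in exponential time by the unification method of [11, 12]. Indeed, $\mathrm{AN}_i(t)$ is empty unless $t={!}\cdots{!}c$. In that case it consists of the instances of at most exponentially many schemes of polynomial size. These are found by testing CS on generic instances of the axiom schemes. Try every choice of one scheme at each AN-leaf of $X$, with disjoint metavariables. Each choice leaves a unification problem of polynomial size.

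The variables of the system are $[\psi]$ for subformulas $\psi$, and $e(i,t,X)$ for $i\in N$ and $X\in\mathcal X(t)$. The root variable is $[\varphi]$. The clauses say that $[\cdot]$ respects the Boolean connectives and $\bot$. They also include:

1. $[t{:}_i\psi]\to e(i,t,\{\psi\})$.
2. $e(i,t,X)\to[t{:}_i\psi]$, if $t{:}_i\psi$ is a subformula and $\psi\in X$.
3. $e(i,t,\mathrm{AN}_i(t))$.
4. $e(i,r,X)\wedge e(i,s,Y)\to e(i,r\cdot s,X\cdot Y)$.
5. $e(i,r,X)\to e(i,r+s,X)$ and $e(i,s,Y)\to e(i,r+s,Y)$.
6. $e(i,t,X)\to e(j,t,X)$, for $(i,j)\in C$.
7. $e(i,t,X)\to e(j,!t,t{:}_iX)$, for $(i,j)\in V$.

The rules are
$$([t{:}_i\psi],\,i,\,[\psi])\qquad\text{and}\qquad(e(i,t,X),\,j,\,e(i,t,X))\ \text{ for }(i,j)\in V.$$

Suppose $w\models\varphi$, and let $f$ be an unravelling from $w$. Put $[\psi]\in\lambda(u)$ iff $f(u)\models\psi$. Put $e(i,t,X)\in\lambda(u)$ iff $f(u)\models t{:}_i\psi$ for all $\psi\in X$. The clauses hold by soundness. The first kind of rule holds by Lemma 1(b), and the second by Lemma 1(b) and Verification.

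Conversely, let $\lambda$ be a solution. On the tree frame, read the valuation from $\lambda$ and put
$$E_i(u,t)=\bigcup\{X:\ e(i,t,X)\in\lambda(u)\}.$$
Clauses 3–7 give (E1)–(E4), and the second kind of rule gives (E5). Make the evidence total on all other terms.

By induction on subformulas, $u\models\psi$ iff $[\psi]\in\lambda(u)$. The only nontrivial case is $t{:}_i\psi$. If its variable is true, the formula holds by clause 1, the first kind of rule, and induction. If its variable is false, clause 2 gives $\psi\notin E_i(u,t)$, so the formula fails. Hence $\varepsilon\models\varphi$. ∎

### Bounding the depth

A *partial solution of depth $B$* is a labelling of $D^{\le B}$ that meets all requirements involving only these words. Its *obligations* at $u$ are
$$O(u)=\{(v,q):\ v\ne\varepsilon,\text{ and for some rule }(p,i,q)\text{ and some }u=u_1u_2,\ \ p\in\lambda(u_1)\text{ and }u_2v\in L_i\}.$$
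Call $u'$ *covered* if it has a proper prefix $u$ with $O(u')\subseteq O(u)$. The next lemma is a version of the finite-tree argument for well-structured systems [8].

**Lemma 7.** Suppose that, in some partial solution of depth $B$, every word of length $B$ has a covered prefix (possibly itself). Then there is a solution.

*Proof.* Let $I\subseteq D^{\le B}$ consist of the words with no covered prefix. It is prefix-closed, contains $\varepsilon$, and contains no word of length $B$.

For $u\in I$ put $\pi(u)=u$. Each $u\in ID\setminus I$ is covered; let $\pi(u)\in I$ be a proper prefix witnessing this. In both cases $O(u)\subseteq O(\pi(u))$. Define a deterministic automaton on $I\cup ID$ by $u*a=\pi(u)a$, and extend $*$ to words.

We claim that $(v,q)\in O(u)$ implies $q\in\lambda(u*v)$. Write $v=av'$, and note that $(av',q)\in O(\pi(u))$. If $v'=\varepsilon$, then $q\in\lambda(\pi(u)a)$ because $\lambda$ is a partial solution. Otherwise $(v',q)\in O(\pi(u)a)$, and induction on $|v|$ applies.

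Put $\lambda'(w)=\lambda(\varepsilon*w)$. The clauses and the root condition hold. Let $(p,i,q)$ be a rule, $p\in\lambda'(w)$ and $v\in L_i$. If $v=\varepsilon$, then $q\in\lambda'(w)$ because $\lambda$ is a partial solution. Otherwise $(v,q)\in O(\varepsilon*w)$, and the claim gives $q\in\lambda'(wv)$. ∎

A sequence of words $w_0,w_1,\dots$ is *bad* if there are no $r<s$ with $w_r\preceq w_s$. Let $\mathrm{Bad}_k(x)$ be the greatest length of a bad sequence over $k\geq2$ letters with $|w_r|<2^rx$ for all $r$.

We use the Length Function Theorem of Schmitz and Schnoebelen [16, Sections 1 and 5]. It says that $\mathrm{Bad}_k$ is bounded by a function in $\mathscr F_{\omega^{k-1}}$. Its uniform version gives, for $x\geq1$,
$$\mathrm{Bad}_k(x)\le F_{h,\omega^{k-1}}((k-1)x),\tag{4}$$
where $(F_{h,\alpha})$ is the fast-growing hierarchy starting from $h(x)=2x^2$.

**Lemma 8.** Let $k=2^n+2$. A constraint system of size $\ell$ has a solution iff it has a partial solution of depth $B=\mathrm{Bad}_k(3\ell)$.

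*Proof.* A solution restricts to a partial solution. Conversely, fix a partial solution $\lambda$ of depth $B$.

For a rule $\rho=(p,i,q)$ and a word $u$, factor $u=u_1u_2$ with $p\in\lambda(u_1)$ and $u_2$ as short as possible. Put $\sigma_\rho(u)=\widehat{u_2}$. If there is no such factorization, let $\sigma_\rho(u)$ be a new letter $\infty$. Let $\sigma(u)$ list all the $\sigma_\rho(u)$ in a fixed order, separated by another new letter. This is a word over $k$ letters, and
$$|\sigma(u)|\le\ell(|u|+2)<2^{|u|}\cdot3\ell.$$

We claim that $\sigma(u)\preceq\sigma(u')$ implies $O(u')\subseteq O(u)$. The two words have equally many separators, so $\sigma_\rho(u)\preceq\sigma_\rho(u')$ for every $\rho$.

Let $(v,q)\in O(u')$ arise from $\rho=(p,i,q)$. By Lemma 5(a), we have $u_2'v\in L_i$ for the shortest suffix $u_2'$, the one that defines $\sigma_\rho(u')$. Since $\sigma_\rho(u)\preceq\widehat{u_2'}$, the word $\sigma_\rho(u)$ is not $\infty$. So it equals $\widehat{u_2}$, where $u=u_1u_2$ and $p\in\lambda(u_1)$. Lemma 5(c) gives $u_2v\in L_i$, so $(v,q)\in O(u)$. This proves the claim.

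A word of length $B$ has $B+1$ prefixes. By the choice of $B$, their $\sigma$-values do not form a bad sequence. So one of the prefixes is covered, and Lemma 7 applies. ∎

### Proof of Theorem B

Construct the system of Lemma 6. Compute $B$ by enumerating the bad sequences that obey the size bound, in order of length, until some length has none. Then search for a partial solution of depth $B$. This is correct by Lemma 8, and takes time elementary in $B+|\varphi|+n$.

For a fixed logic, $k-1=2^n+1$ is constant. The class $\mathscr F_{\omega^{k-1}}$ is closed under composition with elementary functions. This proves part 1.

When the logic is part of the input, (4) gives $B\le F_{h,\omega^\omega}(3k\ell)$, and $3k\ell$ is elementary in the input size. The class $\mathbf F_{\omega^\omega}$ absorbs elementary overhead, and is unchanged if its hierarchy starts from a strictly increasing primitive recursive function [15, Section 4]. So the problem is in $\mathbf F_{\omega^\omega}$. Hardness was proved in Section 3. ∎

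## 5. Three and four agents: proof of Theorem C

Let $D=\{a\}$ or $D=\{a,b\}$. Put $N=D\cup\{U,S\}$, $T=\emptyset$, and
$$C=\{(U,d):d\in D\},\qquad V=\{(U,d),(S,d):d\in D\}\cup\{(a,S)\}.$$
Then $L_d=\{d\}$ for $d\in D$, $L_U=D^+$ and $L_S=\emptyset$.

### Membership

Consider the system of Lemma 6, of exponential size $\ell$. Rules with middle entry $S$ are vacuous. The others are of three kinds:

- (i) at most $|\varphi|$ rules $([t{:}_d\psi],d,[\psi])$ with $d\in D$;
- (ii) rules with middle entry $U$;
- (iii) rules $(e,d,e)$, where $e$ is an evidence variable of $U$ or $S$.

The rules (iii) are present for every $d\in D$, so their premises stay true once true. Hence $O(u)$ is determined by two sets:

- the rules (i) whose premise holds at $u$;
- the rules (ii) and (iii) whose premise holds at some prefix of $u$.

The second set grows along a branch, so it takes at most $\ell+1$ values there. Thus every partial solution of depth $B=2^{|\varphi|}(\ell+1)$ satisfies the hypothesis of Lemma 7.

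Each requirement on a partial solution concerns a single branch. An alternating machine can therefore guess labels existentially and choose letters universally for $B$ rounds, and then check the branch. This takes alternating exponential time, which equals EXPSPACE [6]. When $|D|=1$ there are no universal choices, so the problem is in NEXP.

### Hardness

An instance is a circuit that, on input $k<2^m$, outputs a three-literal clause $\mathit{Cl}_k$ over variables $\xi_0,\dots,\xi_{2^m-1}$.

- For $D=\{a\}$, we ask whether $\bigwedge_k\mathit{Cl}_k$ is satisfiable. This is NEXP-complete [14].
- For $D=\{a,b\}$, we ask whether $\exists\xi_0\forall\xi_1\exists\xi_2\cdots\bigwedge_k\mathit{Cl}_k$ is true. This succinct QBF problem is EXPSPACE-complete, by the same Cook–Levin construction applied to alternating exponential time [6].

**Records.** The *record* of a world is the tuple $v=(v_0,\dots,v_m)$ of truth values of atoms $r_0,\dots,r_m$. It asserts that the variable with *address* $v_1\cdots v_m$ has *value* $v_0$. Let $\bar v$ be $v$ with bit $0$ flipped. We say that $v$ and $\bar v$ *clash*.

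Impose the following requirements on a valuation of the tree $D^*$.

1. An $(m+1)$-bit counter starts at $0$ and increases at each step until it reaches its maximum, where it stays.
2. At count $k<2^m$, the address is $k$.
3. If $D=\{a,b\}$, then at an odd count $k<2^m$ the value is $0$ after an $a$-step and $1$ after a $b$-step.
4. At count $2^m+k$, the record makes some literal of $\mathit{Cl}_k$ true.

The instance is positive iff some such valuation has no clash on any branch. Indeed, the first $2^m$ levels describe an assignment, or a strategy for the existential player. The later levels can avoid clashes exactly when every resulting assignment satisfies every clause.

Write $\mathsf G\psi$ for $\psi\wedge z{:}_U\psi$. Using extra atoms for the counter and the circuit's gates, express requirements 1–4 by a formula $\varphi_0$ of polynomial size. It is a conjunction of a propositional initial condition, formulas $\mathsf G\gamma$, and formulas $\mathsf G(\gamma\to z{:}_d\gamma')$, with $\gamma,\gamma'$ propositional.

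**Detecting clashes.** Following [1], we use two atoms for the two truth values of a bit, and store records by Verification.

For $0\le j\le m$, take new atoms $p_{j,0},p_{j,1},o_j$ and justification variables $x_j,y_j$. Let $\eta$ say that, if the current record is $v$, then for every $j$,
$$x_j{:}_a\,p_{j,v_j}\qquad\text{and}\qquad y_j{:}_a(p_{j,\bar v_j}\to o_j).\tag{5}$$
This takes $2(m+1)$ implications, with antecedents $r_j$ and $\neg r_j$.

Since CS is schematic and axiomatically appropriate, we can internalize propositional proofs [1, Lemma 1]. This gives fixed terms $\mu_1,\mu_2$, built from constants by application, that justify for $a$ all instances of, respectively,
$$A\to(B\to A\wedge B),\qquad (A\to A')\to\bigl((B\to B')\to(A\wedge B\to A'\wedge B')\bigr).$$
Define
$$g_0=x_0,\quad g_j=(\mu_1\cdot g_{j-1})\cdot x_j,\qquad h_0=y_0,\quad h_j=(\mu_2\cdot h_{j-1})\cdot y_j.$$
Write $g=g_m$, $h=h_m$, $\chi_v=\bigwedge_jp_{j,v_j}$ and $o=\bigwedge_jo_j$, with conjunctions associated to the left. Then (5) implies $g{:}_a\chi_v$ and $h{:}_a(\chi_{\bar v}\to o)$.

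Let the constant $c$ justify, for $S$, the Application scheme of agent $a$. Put
$$\tau=(c\cdot{!h})\cdot{!g},\qquad\zeta=\tau{:}_S\,(h\cdot g){:}_a\,o,\qquad\varphi=\varphi_0\wedge\mathsf G(\eta\wedge\neg\zeta).$$
The formula $\varphi$ is computable in polynomial time.

**If $\varphi$ is satisfiable, the instance is positive.** An unravelling gives a valuation satisfying requirements 1–4. Suppose records $v$ and $\bar v$ occur on one branch. Since $(a,S)\in V$, the corresponding worlds satisfy, respectively,
$${!g}{:}_S\,g{:}_a\chi_v\qquad\text{and}\qquad{!h}{:}_S\,h{:}_a(\chi_v\to o).$$
Both formulas persist along the branch, because $(S,d)\in V$ for all $d\in D$. At the later world, two uses of Application give $\zeta$. This is a contradiction, so there is no clash.

**If the instance is positive, $\varphi$ is satisfiable.** Take the tree frame with a clash-free valuation satisfying requirements 1–4. Make all $p_{j,0},p_{j,1},o_j$ true everywhere.

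Let $\mathrm{Cn}(\Gamma)$ be the set of formulas that hold at every world, in any model, at which $\Gamma$ holds. For a node $u$ with record $v$, let $\Gamma(u,t)$ consist of $p_{j,v_j}$ for each $x_j$ in $t$, and $p_{j,\bar v_j}\to o_j$ for each $y_j$ in $t$. Define the evidence as follows.

- If $t$ is $c$ or a subterm of $g$ or $h$, put $E_a(u,t)=\mathrm{Cn}(\Gamma(u,t))$ and $E_i(u,t)=\mathrm{Cn}(\emptyset)$ for $i\ne a$. The one exception is $E_S(u,c)=\{A:c{:}_SA\in\mathrm{CS}\}$.
- For $t\in\{g,h\}$, let $E_S(u,!t)$ be the union of the sets $t{:}_aE_a(u',t)$ over all prefixes $u'$ of $u$.
- Put $E_S(u,c\cdot{!h})=E_S(u,c)\cdot E_S(u,!h)$ and $E_S(u,\tau)=E_S(u,c\cdot{!h})\cdot E_S(u,!g)$.
- All other evidence sets are total.

We check the conditions.

- (E1) holds because axioms are valid, and constants are the only subterms of $\tau$ of the form ${!}\cdots{!}c'$.
- (E2) holds by construction and by closure of $\mathrm{Cn}$ under modus ponens.
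- (E3) only requires $E_U\subseteq E_d$, which is immediate.
- (E4) is nontrivial only for $E_S(u,!g)$ and $E_S(u,!h)$, where it holds by definition.
- (E5) holds because $R_S=\emptyset$, and because $E_U$ and $E_S$ never shrink along a branch.

The variable $z$ has total evidence, so $\varphi_0\wedge\mathsf G\eta$ holds at the root.

Suppose $\zeta$ holds at some node $u$. Then there are prefixes $u_1,u_2$ of $u$ and formulas $\chi\in\mathrm{Cn}(\Gamma(u_1,g))$ and $\psi\in\mathrm{Cn}(\Gamma(u_2,h))$ such that
$$h{:}_a\psi\to\bigl(g{:}_a\chi\to(h\cdot g){:}_a\,o\bigr)$$
is an axiom. It is not a propositional tautology, since its three terms are distinct. The only other scheme of this shape is Application. Hence $\psi=\chi\to o$, and so
$$o\in\mathrm{Cn}\bigl(\Gamma(u_1,g)\cup\Gamma(u_2,h)\bigr).$$

Let $v$ and $w$ be the records of $u_1$ and $u_2$. Consider the assignment that makes true exactly the atoms $p_{j,v_j}$ and those $o_j$ for which $v_j=\bar w_j$. It satisfies $\Gamma(u_1,g)\cup\Gamma(u_2,h)$. Like every assignment, it occurs in some model, so it satisfies $o$. Thus $v=\bar w$, which is a clash on one branch.

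Therefore $\zeta$ fails everywhere, and $\varphi$ holds at the root. ∎

## 6. What remains open

Theorem B(2) determines the complexity of the family as a whole. For the hardest $n$-agent logic, a gap remains between level $\omega^{\Omega(n)}$ and level $\omega^{2^n+1}$ of the fast-growing hierarchy. I do not claim that 15 agents are necessary for Ackermann-hardness.

## References

1. A. Achilleos. NEXP-completeness and universal hardness results for justification logic. arXiv:1503.00362, 2015.
2. A. Achilleos. Complexity jumps in multiagent justification logic under interacting justifications. arXiv:1402.3066, 2014. See also his paper at EUMAS 2014.
3. M. Baldoni, L. Giordano, A. Martelli. A tableau calculus for multimodal logics and some (un)decidability results. TABLEAUX 1998.
4. S. Buss, R. Kuznets. Lower complexity bounds in justification logic. *Ann. Pure Appl. Logic* 163, 2012.
5. P. Chambart, Ph. Schnoebelen. The ordinal recursive complexity of lossy channel systems. LICS 2008.
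6. A. Chandra, D. Kozen, L. Stockmeyer. Alternation. *J. ACM* 28, 1981.
7. S. Demri. The complexity of regularity in grammar logics and related modal logics. *J. Logic Comput.* 11, 2001.
8. A. Finkel, Ph. Schnoebelen. Well-structured transition systems everywhere! *Theoret. Comput. Sci.* 256, 2001.
9. J. Hartmanis. Context-free languages and Turing machine computations. *Proc. Sympos. Appl. Math.* 19, 1967.
10. P. Karandikar, S. Schmitz. The parametric ordinal-recursive complexity of Post embedding problems. FoSSaCS 2013.
11. N. Krupski. On the complexity of the reflected logic of proofs. *Theoret. Comput. Sci.* 357, 2006.
12. R. Kuznets. On the complexity of explicit modal logics. CSL 2000.
13. R. Milnikel. Derivability in certain subsystems of the Logic of Proofs is $\Pi_2^p$-complete. *Ann. Pure Appl. Logic* 145, 2007.
14. C. Papadimitriou, M. Yannakakis. A note on succinct representations of graphs. *Inform. and Control* 71, 1986.
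15. S. Schmitz. Complexity hierarchies beyond Elementary. *ACM Trans. Comput. Theory* 8, 2016. arXiv:1312.5686.
16. S. Schmitz, Ph. Schnoebelen. Multiply-recursive upper bounds with Higman's Lemma. ICALP 2011. arXiv:1103.4399.
17. Ph. Schnoebelen. Revisiting Ackermann-hardness for lossy counter machines and reset Petri nets. MFCS 2010.
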